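# Multi-time correlations of the thermal Bose gas for all continuous positive-type interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all time-dependent correlation functions of the grand-canonical Bose gas on $\mathbb T^2$ and $\mathbb T^3$ converge, in the classical-field limit, to those of the renormalized Hartree flow. The interaction is any continuous function of positive type, and the observables include the renormalized particle density. Previously, convergence at all orders was known for finite-mode observables only, and in dimension three it required a $C^\infty$ interaction.

## 1. Results

### 1.1 Setting

Let $d\in\{2,3\}$, $m>0$, $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\mathfrak h=L^2(\mathbb T^d)$, with Fourier basis $(e_p)$. Put $h=-\Delta+m$, $h_p=|p|^2+m$ and $M_ke_p=e_{p+k}$. Our only assumption on $v(x)=\sum_k\hat v(k)e^{ik\cdot x}$ is
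$$\hat v(k)=\hat v(-k)\ge0,\qquad \sum_k\hat v(k)<\infty. \tag{V}$$
Equivalently, $v$ is even, continuous and of positive type.

On the bosonic Fock space $\mathcal F$, with number operator $\mathcal N$, let $a_p=a(e_p)$ and $T=d\Gamma(h)$. With $\gamma=(e^{\lambda h}-1)^{-1}$, define
$$B(b)=\lambda\, d\Gamma(b)-\lambda\operatorname{Tr}(b\gamma),\qquad B_k=B(M_k),\qquad W=\tfrac12\sum_k\hat v(k)B_kB_{-k},$$
$$H=T+\lambda^{-1}W,\qquad \Gamma=Z^{-1}e^{-\lambda H},\qquad \Gamma_0=Z_0^{-1}e^{-\lambda T},\qquad A(t)=e^{itH}Ae^{-itH}.$$

Let $\mu_0$ be the complex Gaussian measure with covariance $h^{-1}$, with coordinates $u=(u_p)$. Let $\rho(b)={:}\langle u,bu\rangle{:}$ be the centered quadratic form, and $\rho_k=\rho(M_k)$. We fix Borel versions with $\rho_{-k}=\bar\rho_k$ and $\rho_k(e^{i\theta}u)=\rho_k(u)$. Put
$$\mathcal V=\tfrac12\sum_k\hat v(k)|\rho_k|^2,\qquad d\nu=\mathfrak Z^{-1}e^{-\mathcal V}d\mu_0 .$$
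The renormalized Hartree equation is
$$i\dot u_p=h_pu_p+\sum_k\hat v(k)\rho_k(u)u_{p+k}. \tag{1}$$
A *dominated solution* on a compact interval containing $0$ is a random path that solves each equation (1) in integral form and satisfies $\operatorname{Law}u(t)\le C\nu$ for all $t$.

An *observable* is a pair $(X_\lambda,X)$ of one of the forms
$$(\sqrt\lambda\,a(f),\langle f,u\rangle),\qquad(\sqrt\lambda\,a^*(f),\langle u,f\rangle),\qquad(B(b),\rho(b)),$$
with $f\in\mathfrak h$ or $b$ bounded on $\mathfrak h$. Its *size* is $\|f\|$ or $\|b\|$. It is *regular* if $f\in H^1$, or if $b$ and $b^*$ are also bounded on $H^1$.

### 1.2 Statements

Assume (V) throughout. We write $\|\cdot\|_p$ for Schatten norms.

**Theorem 1 (the flow).** Two dominated solutions on one probability space with the same initial value coincide almost surely. There is a $\nu$-a.e. unique measurable flow $(S_t)_{t\in\mathbb R}$ that solves (1) and preserves $\nu$.

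**Theorem 2 (main theorem).** For every $J\ge1$ and all regular observables,
$$\lim_{\lambda\downarrow0}\operatorname{Tr}\big(X_{1,\lambda}(t_1)\cdots X_{J,\lambda}(t_J)\,\Gamma\big)=\int\prod_{j=1}^JX_j(S_{t_j}u)\,d\nu(u),$$
locally uniformly in $(t_1,\dots,t_J)\in\mathbb R^J$.

The central estimate is the following.

**Theorem 3 (ordered moments).** For regular observables $X_1,\dots,X_J$ and $t_0<\infty$,
$$\limsup_{\lambda\downarrow0}\ \sup\big\|X_{0,\lambda}X_{1,\lambda}(t_1)\cdots X_{J,\lambda}(t_J)\Gamma^{1/2}\big\|_2<\infty .$$
The supremum is over $|t_j|\le t_0$ and all observables $X_0$ of size at most one.

### 1.3 Previous results and what is new

Time-dependent correlations were derived in dimension one by Fröhlich, Knowles, Schlein and Sohinger [6]. To my knowledge, the best result for $d=2,3$ is that of Nam, Zhu and Zhu [12]. They assume (V) together with
$$v\ge0,\qquad\sum_k\langle k\rangle\hat v(k)<\infty,$$
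and treat Wick polynomials in finitely many Fourier modes. They obtain two-point functions in both dimensions and all orders for $d=2$. For $d=3$ they obtain all orders only when $v\in C^\infty$.

Since times may be repeated, Theorem 2 contains that theorem. It improves it in three ways.

1. **No smoothness is needed in dimension three.**
2. **The first-moment and sign conditions are removed in both dimensions.** This is new even for two-point functions. For example, $v=\sum_n n^{-2}\cos(2^nx_1)$ is allowed, although it changes sign and is not Hölder continuous.
3. **Renormalized observables of infinite rank are allowed.** In particular, all multi-time correlations of the density modes $B_k$ converge.

Condition (V) is the class of the equilibrium theorem in [7]; see also [10]. It is the largest positive-type class for which this Hamiltonian is densely defined. Indeed, if $\hat v\ge0$ is not summable, then $W=+\infty$ on the one-particle sector. Singular interactions require a different Hamiltonian, as in the equilibrium result [13], and are not treated here. We do not obtain a rate of convergence.

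Invariant Hartree flows on $\mathbb T^3$ were constructed by Bourgain [3] and by Deng, Nahmod and Yue [4] under power decay of $\hat v$. Condition (V) does not imply such decay, so we need Theorem 1. By uniqueness, our flow is the one used in [12] whenever that paper applies.

From [12] I take the strategy of identifying the limit through dominated Liouville solutions and superposition. The random fields and the commutator cancellation in §2, and the Gaussian time average in §4.6, also come from there. The new ingredients are an Osgood-type uniqueness argument (§2), a comparison in one fixed Hilbert space (§3), and an almost conserved capped energy (§4).

## 2. The classical flow

We use the standard bound
$$\sum_p\frac{\langle p\rangle^s}{h_ph_{p+k}}\le C_s\langle k\rangle^{s-1},\qquad0\le s<1. \tag{2}$$
Define
$$\zeta_\ell(y)=\sum_p\big(\bar u_{p+\ell}u_p-1_{\ell=0}h_p^{-1}\big)e^{ip\cdot y},\qquad G(y)=\sum_ph_p^{-1}e^{ip\cdot y}.$$
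The Green function $G$ is continuous off $0$, and $|G(y)|\le C/|y|_{\mathbb T}$, where $|\cdot|_{\mathbb T}$ is the distance to $0$ on the torus.

By (2), $\mathbb E_{\mu_0}|\langle\nabla\rangle^{1/8}\zeta_\ell(y)|^2\le C\langle\ell\rangle^{-3/4}$. Hypercontractivity and Sobolev embedding give $\mathbb E_{\mu_0}\|\zeta_\ell\|_\infty^r\le C_r\langle\ell\rangle^{-3r/8}$ for $r>24$. Hence, $\mu_0$-almost surely, all $\zeta_\ell$ are continuous and $\sup_\ell\|\zeta_\ell\|_\infty<\infty$. Also $\mathbb E_{\mu_0}\|u\|_{\ell^4}^4<\infty$.

### 2.1 A series for the density

Let $u$ be a dominated solution on $[0,t_0]$; negative times are treated in the same way. Put $\alpha_k(t)=\hat v(k)\rho_{-k}(u(t))$. By domination and (2), almost surely $u(0)$ has the properties above and
$$\int_0^{t_0}\sum_k|\alpha_k(t)|\big(\langle k\rangle^{1/4}+\|u(t)\|_{\ell^4}\big)\,dt<\infty. \tag{3}$$
Constants in §§2.1–2.2 may depend on the paths.

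Define isometries $\mathsf U(k,y)e_p=e^{i(p+k/2)\cdot y}e_{p+k}$ for $y\in\mathbb R^d$. Then
$$e^{ith}\mathsf U(k,y)e^{-ith}=\mathsf U(k,y+2tk),$$
$$i[\mathsf U(k,y),\mathsf U(l,y')]=-2\sin\tfrac{l\cdot y-k\cdot y'}2\ \mathsf U(k+l,y+y').$$
By (3), $z(t)=e^{ith}u(t)$ is absolutely continuous in $\ell^4$ and solves $i\dot z=\sum_k\alpha_k\mathsf U(k,2tk)z$.

Fix $q\ne0$. For $\mathbf k=(k_1,\dots,k_n)$ and $\mathbf t=(t_1,\dots,t_n)$,
$$i^n[\mathsf U(k_n,2t_nk_n),\dots[\mathsf U(k_1,2t_1k_1),\mathsf U(q,y+2tq)]\dots]=\sigma\,\mathsf U(\ell,Y),$$
where $\ell=q+\sum k_j$ and $Y=y+2tq+2\sum t_jk_j$. The scalar $\sigma$ satisfies $|\sigma|\le2^n$ and vanishes if some $k_j=0$. If $\ell=0$, its last factor gives $|\sigma|\le2^n|\sin(k_n\cdot Y/2)|$.

Set
$$\Psi_{\mathbf k}(t,\mathbf t,y)=\sigma e^{i\ell\cdot Y/2}(\zeta_\ell+1_{\ell=0}G)(Y),$$
with $\zeta_\ell$ evaluated at $u(0)$. Then
$$|\Psi_{\mathbf k}|\le C2^n\big(1+1_{\ell=0}\min(|k_n|,|Y|_{\mathbb T}^{-1})\big).$$

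We claim that for $1\le j\le n$ and every interval $I\subset[0,t_0]$,
$$\int_I|\Psi_{\mathbf k}|\,dt\le C2^n\,\Xi_j^{1/4}\big(|I|\log(2+|q|)+|I|^{1/8}\big),\qquad\Xi_j=\prod_{i\ne j}(1+|k_i|). \tag{4}$$
Indeed, if $\ell=0$ then $|k_n|\le x:=|q|\Xi_j$. Some coordinate of $Y$ moves with speed at least $|q|$ as $t$ varies. Splitting $I$ into full periods of that coordinate and a remainder gives
$$\int_I\min(x,|Y|_{\mathbb T}^{-1})\,dt\le C|I|\log(2+x)+C\min\big(x|I|,\,|q|^{-1}\log(2+x)\big).$$
Now use $\min(a,b)\le a^{1/8}b^{7/8}$ and $\log(2+x)\le C\,\Xi_j^{1/8}\log(2+|q|)$ to obtain (4).

Let $A_\varepsilon=\int p_\varepsilon(y)\mathsf U(q,y)\,dy$, where $p_\varepsilon$ is the heat kernel on $\mathbb R^d$. This operator maps $\ell^4$ boundedly to $\ell^{4/3}$. We may therefore iterate the equation for $z$, with a remainder $O_\varepsilon(C^n/n!)$, to get
$$\langle u(t),A_\varepsilon u(t)\rangle=\sum_{n\ge0}\sum_{\mathbf k}\int_{t>t_1>\dots>t_n>0}\prod_j\alpha_{k_j}(t_j)\int p_\varepsilon(y)\Psi_{\mathbf k}(t,\mathbf t,y)\,dy\,d\mathbf t .$$

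Let $\varepsilon\downarrow0$. By domination, the left side tends to $\rho_q(u(t))$ in $L^1(dt\otimes d\mathbb P)$. Each $\Psi_{\mathbf k}$ is bounded and, for fixed $\mathbf t$, continuous at $y=0$ for all but finitely many $t$. So each term on the right converges in $L^1(dt)$. By (3) and (4), the $L^1(dt)$ norms of these terms have a summable majorant independent of $\varepsilon$. Thus, almost surely and for a.e. $t$,
$$\rho_q(u(t))=\sum_{n\ge0}\sum_{\mathbf k}\int_{t>t_1>\dots>t_n>0}\prod_j\alpha_{k_j}(t_j)\,\Psi_{\mathbf k}(t,\mathbf t,0)\,d\mathbf t. \tag{5}$$

### 2.2 Uniqueness

Let $u'$ be another dominated solution with $u'(0)=u(0)$, and put
$$\varphi(t)=\int_0^t\sum_{k\ne0}|\alpha_k-\alpha'_k|\,ds.$$
The kernels in (5) are the same for both solutions. Subtract the two series and telescope the products. When the difference sits in position $j$, apply (4) with $I=[t_j,t]$. By (3), the other $n-1$ ordered variables contribute at most $C^{n-1}/(n-1)!$. Hence
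$$\int_0^t|\rho_q(u)-\rho_q(u')|\,ds\le C\int_0^t\big((t-r)\log(2+|q|)+(t-r)^{1/8}\big)\,d\varphi(r).$$

Sum against $\hat v(q)$ for $0<|q|\le Q$, and use (3) for $|q|>Q$. For all $Q\ge2$ we get
$$\varphi(t)\le C\log Q\int_0^t\varphi(r)\,dr+C\int_0^t(t-r)^{1/8}d\varphi(r)+CQ^{-1/4}.$$
Choose $\theta>0$ with $C\theta^{1/8}\le\frac12$ and $2C\theta\le\frac18$. If $\varphi(s)=0$, Gronwall's lemma gives $\varphi\le2CQ^{-1/8}$ on $[s,s+\theta]$. Letting $Q\to\infty$ and iterating shows that $\varphi\equiv0$.

Consequently $e^{i\int_0^t\alpha_0}u$ and $e^{i\int_0^t\alpha'_0}u'$ solve the same linear equation in $\ell^4$, so they coincide. Gauge invariance of $\rho_0$ then gives $\alpha_0=\alpha_0'$, and $u=u'$.

### 2.3 Existence and the Liouville equation

Let $\mathcal P$ be the polynomials in finitely many $u_p,\bar u_p$. Let $\mathcal L$ be the derivation on $\mathcal P$ defined by (1). A *bounded Liouville solution* is a weakly continuous curve $g_t\in L^2(\nu)$ with $|g_t|\le C$ and
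$$\int Y(g_t-g_0)\,d\nu=\int_0^t\!\int(\mathcal LY)g_s\,d\nu\,ds\qquad(Y\in\mathcal P). \tag{6}$$
Polynomials are dense in the Gaussian Sobolev space $W^{1,2}$, so (6) extends to $C^1_b$ cylinder functions.

We use the superposition principle of Ambrosio and Trevisan [1, §7]:

> Suppose a weakly continuous curve of probability measures on $\mathbb R^{\mathbb N}$ solves, against smooth cylinder functions, the continuity equation for a Borel vector field. Suppose each component of the field is integrable in space and time against the curve. Then the measures are the time marginals of a random integral curve of the field.

The right side of (1) equals $h_pu_p+\partial_{\bar u_p}\mathcal V$. Gaussian integration by parts therefore gives $\int\mathcal LY\,d\nu=0$, so $g\equiv1$ solves (6). Superposition yields, on each compact interval, a solution of (1) with all marginals equal to $\nu$.

Two copies of this solution that are conditionally independent given $u(0)$ coincide by §2.2. Hence $u(t)=S_tu(0)$ for a measurable map $S_t$. Uniqueness also gives consistency between intervals and $S_{t+s}=S_tS_s$ a.e. This proves Theorem 1. ∎

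Every dominated solution equals $S_tu(0)$. Take real and imaginary parts of a bounded Liouville solution, add a constant, normalize, and apply superposition. This gives
$$g_t=g_0\circ S_{-t}\quad\text{for every bounded Liouville solution.} \tag{7}$$

## 3. One Hilbert space for all $\lambda$

Operators act on the Hilbert–Schmidt class $\mathfrak S^2(\mathcal F)$ by left multiplication. A superscript $\mathrm r$ denotes right multiplication. We use the Araki–Woods representation [2]. The operators
$$\mathsf b_p\phi=\sqrt{1+\gamma_p}\,a_p\phi-\sqrt{\gamma_p}\,\phi a_p,\qquad\mathsf c_p\phi=\sqrt{1+\gamma_p}\,\phi a_p^*-\sqrt{\gamma_p}\,a_p^*\phi$$
satisfy the canonical commutation relations and have the cyclic vacuum $\Gamma_0^{1/2}$.

The Wiener chaos decomposition thus identifies $\mathfrak S^2(\mathcal F)$ with $L^2(\mu_0)$. Under this identification $\Gamma_0^{1/2}=1$, and $h_p^{-1/2}(\mathsf b_p+\mathsf c_p^*)$ is multiplication by $u_p$. With $s=(\lambda(1+\gamma))^{1/2}$ and $r=(\lambda\gamma)^{1/2}$, we have
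$$\sqrt\lambda\,a_p=s_p\mathsf b_p+r_p\mathsf c_p^*,\qquad\sqrt\lambda\,a_p^{\mathrm r}=r_p\mathsf b_p+s_p\mathsf c_p^*,\qquad T-T^{\mathrm r}=\sum_ph_p(\mathsf b_p^*\mathsf b_p-\mathsf c_p^*\mathsf c_p),$$
$$B(b)=\sum_{p,q}b_{pq}\big(s_ps_q\mathsf b_p^*\mathsf b_q+r_pr_q\mathsf c_q^*\mathsf c_p+s_pr_q\mathsf b_p^*\mathsf c_q^*+r_ps_q\mathsf c_p\mathsf b_q\big).$$

Now $r\to h^{-1/2}$ in $\mathfrak S^4$, $0\le s-r\le\sqrt\lambda$, and $\|r\|_2^2=\lambda\operatorname{Tr}\gamma\le C\lambda^{-1/2}$. Hence $sbs$ and $rbr$ tend to $h^{-1/2}bh^{-1/2}$ in operator norm, while $sbr$ and $rbs$ do so in $\mathfrak S^2$. Therefore
$$X_\lambda\to X\quad\text{in operator norm on each Wiener chaos,} \tag{8}$$
uniformly over observables of size at most one. In particular, $W\phi\to\mathcal V\phi$ for $\phi\in\mathcal P$.

Since $\mathcal P$ is dense in $L^4(\mu_0)$, it is a core for multiplication by any real function in $L^4(\mu_0)$. Recall also that convergence of self-adjoint operators on a core of the limit implies strong resolvent convergence [9, Cor. VIII.1.6].

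The next argument is in the spirit of the perturbation theory of KMS vectors [5].

**Lemma 4.** We have $Z/Z_0\to\mathfrak Z$, and $\Omega_\lambda:=\Gamma^{1/2}$ converges in $L^2(\mu_0)$ to $\Omega:=\mathfrak Z^{-1/2}e^{-\mathcal V/2}$.

*Proof.* Let $\Lambda=\lambda H-\lambda T^{\mathrm r}$. On $\mathcal P$ it equals $\lambda(T-T^{\mathrm r})+W$, so $\Lambda\to\mathcal V$ in the strong resolvent sense. Moreover $e^{-\Lambda/2}1=(Z/Z_0)^{1/2}\Omega_\lambda$.

The spectral measure $\mathfrak m$ of $\Lambda$ in the vector $1$ satisfies
$$\int xe^{-x}d\mathfrak m=(Z/Z_0)\operatorname{Tr}(W\Gamma)\ge0.$$
It follows that $\int_{x<0}|x|e^{-x}d\mathfrak m\le1$, and so
$$\|(e^{-\Lambda/2}-e^{-\max(\Lambda,-n)/2})1\|^2\le1/n.$$
For fixed $n$, $e^{-\max(\Lambda,-n)/2}1\to e^{-\mathcal V/2}$. Thus $e^{-\Lambda/2}1\to e^{-\mathcal V/2}$, which gives both claims. ∎

## 4. Proof of Theorem 3

When $v$ is rough, applying an observable can create a few particles of enormous energy. We therefore cap the kinetic energy of each particle. We show that the resulting total energy is almost conserved and still controls all observables.

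### 4.1 Conventions and static bounds

Fix $0<\delta\le\frac1{200(J+1)}$, take $\lambda$ small, and set
$$\kappa=\lambda^{-\delta},\qquad P=\lambda^{-1/2}\kappa^{5/2},\qquad\tau=\lambda^{1/2}\kappa^{-1}.$$
A quantity is *moderate* if it is $O(\lambda^{-n})$ for some $n$. It is *negligible* if it is $O(\lambda^n)$ for all $n$. The sign $\lessapprox$ means $\le$ up to a negligible additive error. Objects may depend on further parameters, such as momenta or times, and then all bounds are uniform in those parameters.

Since $W\ge0$ and $Z\ge cZ_0$,
$$\operatorname{Tr}(e^{m\lambda\mathcal N/2}\Gamma)\le e^{C\lambda^{-1/2}},\qquad\operatorname{Tr}(e^{\lambda H/2}\Gamma)\le e^{C\lambda^{-3/2}}.$$
So all moments of $H$ are moderate. Also, for $N=\lceil C_0\lambda^{-3/2}\rceil$ with $C_0$ large, the sectors $\mathcal N>N-J-1$ contribute negligibly to Theorem 3.

For the rest of §4 we therefore compress all operators, including $\Gamma$ and $\Omega_\lambda$, to $\{\mathcal N\le N\}$.

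Write $|b|_h=\|h^{-1/2}bh^{-1/2}\|_2\le C\|b\|$. If $b=b^*$ involves finitely many modes and $|b|_h\le\frac12$, then
$$\operatorname{Tr}_{\mathcal F}e^{-\lambda T+B(b)}\le eZ_0. \tag{9}$$
To see this (compare [10]), put $f(x)=-\log(1-e^{-x})$. Since $f''\le x^{-2}$, the function $-\log x-f(x)$ is convex. With $\beta=h^{-1/2}bh^{-1/2}$, Klein's inequality gives
$$\operatorname{Tr}\big[f(\lambda h-\lambda b)-f(\lambda h)+\lambda bf'(\lambda h)\big]\le-\operatorname{Tr}[\log(1-\beta)+\beta]\le\|\beta\|_2^2.$$
The left side is $\log(\operatorname{Tr}e^{-\lambda T+B(b)}/Z_0)$, which proves (9).

Call a momentum $p$ *fast* if $|p|>P/40$. Let $\Pi$ project onto the fast modes, and put $\mathcal M=1+d\Gamma(\Pi)$.

Consider a normally ordered $n$-body operator
$$O=\sum o(\mathbf p,\mathbf q)\,a^*_{p_1}\cdots a^*_{p_n}a_{q_1}\cdots a_{q_n},$$
whose kernel has operator norm $\|o\|$. Suppose that $j$ specified momenta among the $2n$ are fast on the support of $o$. We then say that $O$ has $j$ *fast legs*, and we have
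$$\|\mathcal M^sO\mathcal M^{-s-j/2}\|\le C_{n,s}\|o\|N^{n-j/2}\qquad(s\ge0). \tag{10}$$
This is the Cauchy–Schwarz inequality between eigenspaces of $\mathcal M$, since $O$ changes $\mathcal M$ by at most $n$. We freely split operators into finitely many pieces of this kind.

### 4.2 The capped energy

Let
$$\chi=1_{|p|\le P},\qquad \epsilon_p=\lambda(\min(|p|^2,P^2)+m),\qquad E=d\Gamma(\epsilon).$$
Split $W=W_0+W_<+W_>$ according to $k=0$, $0<|k|\le P/2$ and $|k|>P/2$.

For $0<|k|\le P/2$, put $\tilde B_k=B(\chi M_k\chi)$ and $c_k=M_k-\chi M_k\chi$. Then $B_k=\tilde B_k+\lambda d\Gamma(c_k)$, and both legs of $c_k$ are fast. Let $\tilde W\ge0$ be $W_<$ with $\tilde B$ in place of $B$.

For $|k|>P/2$, define
$$O_k[\eta]=\lambda^2\sum_{p,q}\eta(p,q)\,a^*_{p+k}a^*_qa_pa_{q+k}.$$
Its kernel has norm $\lambda^2\sup|\eta|$, and each term has at least two fast legs. We have
$$B_kB_{-k}=O_k[1]+\lambda^2\mathcal N,\qquad[T,O_k[\eta]]=O_k[\omega\eta],\qquad\lambda^{-1}[E,O_k[\eta]]=O_k[\omega'\eta],$$
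where
$$\omega=2k\cdot(p-q),\qquad\omega'=\lambda^{-1}(\epsilon_{p+k}+\epsilon_q-\epsilon_p-\epsilon_{q+k}),\qquad|\omega'|\le2P^2.$$

Define the bounded self-adjoint operators
$$\Sigma=\tfrac12\sum_{|k|>P/2}\hat v(k)\,O_k\Big[\frac{\omega'}{\omega}1_{|\omega|>1/\tau}\Big],\qquad K=E+W_0+\tilde W+\Sigma.$$
Here $\Sigma$ is a normal-form correction. By (10), both $\pm\Sigma$ and $\pm(W_<-\tilde W)$ are at most $C\kappa^4\mathcal M$. Hence
$$E-C\kappa^4\mathcal M\le K\le\lambda H+C\kappa^4\mathcal M. \tag{11}$$

Call $O$ *local* if, for some $n_0$ and all $j\ge0$,
$$\|\operatorname{ad}_K^jO\|\le C_j\kappa^{5j}\lambda^{-n_0}.$$
Any normally ordered operator with a fixed number $n$ of legs and a kernel of moderate norm is local. Indeed, the one-body and two-body kernels of $K$ have norms $O(\kappa^5)$ and $O(\kappa^4/N)$. By Wick's theorem, a commutator with $K$ therefore produces finitely many such operators, and multiplies $N^{n/2}\|o\|$ by at most $C_n\kappa^5$.

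The kernels of $[T,K]$ have moderate norm. Hence $[T,K]$ and $R:=[H,K]$ are local.

### 4.3 Localized vectors

On Hilbert–Schmidt operators, define
$$L=H-H^{\mathrm r},\qquad\mathcal D=K-\lambda H^{\mathrm r}.$$
Then $L\Omega_\lambda=0$ and $[L,\mathcal D]=R$.

A $\lambda$-dependent vector $\phi$ is *admissible* if $\phi=A\Omega_\lambda$ with $\|A\|$ and $\|T^{1/2}\phi\|$ moderate. In that case $\|\mathcal D\phi\|$ is moderate too. We write $\langle O\rangle=\langle\phi,O\phi\rangle$.

**Lemma 5.** Let $\phi$ be admissible, and let $b=b^*=\chi b\chi$ with $|b|_h\le\frac12$. Then
$$\kappa^5\langle\mathcal M\rangle\lessapprox C\langle\mathcal D+\kappa^5\rangle,\qquad|\langle B(b)\rangle|\lessapprox2\langle\mathcal D+\kappa^5\rangle,\qquad\langle\mathcal D\rangle\lessapprox\langle2\lambda L+\kappa^5\rangle.$$

*Proof.* Let $\xi$ be a bounded self-adjoint one-body operator. Suppose that $Q=d\Gamma(\epsilon+e^{-\kappa}h-\xi)$ satisfies $\operatorname{Tr}e^{-Q}\le Z_0e^x$. Put $Y=Q-\lambda H^{\mathrm r}+x+\kappa$. Then
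$$-\langle Y\rangle\le\langle e^{-Y}\rangle=Z^{-1}e^{-x-\kappa}\operatorname{Tr}(A^*e^{-Q}A)\le Ce^{-\kappa}\|A\|^2.$$
The right side and $e^{-\kappa}\langle T\rangle$ are negligible. By (11),
$$\langle d\Gamma(\xi)\rangle\lessapprox\langle\mathcal D+C\kappa^4\mathcal M+x+\kappa\rangle. \tag{12}$$

First take $\xi=c\kappa^5\Pi$ with $c=1/3200$. The fast modes contribute at most $Ce^{3\kappa/2-c\kappa^5}\le1$ to $\log\operatorname{Tr}e^{-Q}$. So $x=1$ is allowed. Absorbing $C\kappa^4\mathcal M$ into the left side of (12) proves the first claim. It also gives $C\kappa^4\langle\mathcal M\rangle\lessapprox\frac12\langle\mathcal D+\kappa^5\rangle$.

Next take $\xi=\pm\lambda b$. By (9), and the same estimate for the modes $|p|>P$, the value $x=\pm\lambda\operatorname{Tr}(b\gamma)+2$ is allowed. This proves the second claim. The third follows from the upper bound in (11). ∎

For $x<y$, choose a smooth $f$ increasing from $0$ to $1$ with $\operatorname{supp}f'\subset(x,y)$. Choose $\tilde f\in C_c^\infty((x,y);[0,1])$ equal to $1$ on $\operatorname{supp}f'$. Put
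$$\mathcal D'=\kappa^{-6}\mathcal D,\qquad F=f(\mathcal D'),\qquad\tilde F=\tilde f(\mathcal D').$$
Let $O$ be local, or let $O=L$. With $f'(z)=\int\vartheta(s)e^{isz}ds$, we have
$$[O,F]=\int\vartheta(s)\int_0^1e^{i\theta s\mathcal D'}[O,\mathcal D']e^{i(1-\theta)s\mathcal D'}\,d\theta\,ds. \tag{13}$$
Taylor expansion of the conjugation gives, for every $n$,
$$[O,F]=\sum_{j<n}\frac{(-1)^j}{(j+1)!}f^{(j+1)}(\mathcal D')\operatorname{ad}_{\mathcal D'}^j[O,\mathcal D']+O(\kappa^{-n}\lambda^{-n_0}).$$
There is a similar expansion with the functions on the right. Therefore
$$\|[O,F]-\tilde F[O,F]\tilde F\|\ \text{ is negligible.} \tag{14}$$

An admissible $\phi$ is *localized at level* $c$ if $1_{\mathcal D'>c}\phi$ is negligible. It then satisfies $\langle\mathcal D\rangle\lessapprox c\kappa^6\|\phi\|^2$. We write
$$O\prec x\quad\text{if}\quad\|O\phi\|\lessapprox Cx\|\phi\|\ \text{ for all localized }\phi,$$
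where $C$ depends on $\phi$ only through its level.

A local $O$ is *tame* if $\|(T+1)^{1/2}O(T+1)^{-1/2}\|$ is moderate. The following operators are tame:

- regular observables;
- $a_p$, uniformly in $p$;
- $d\Gamma(b)$, when $b$ has moderate norm on $L^2$ and on $H^1$;
- local operators with $\|[T,O]\|$ moderate.

By (14), tame operators preserve localization and raise the level by at most one. So bounds $\prec$ multiply whenever the right factor is tame.

For tame $O$, with $x$ and $1/x$ moderate, the bound $O\prec x$ follows from
$$|\langle\phi',O\phi\rangle|\lessapprox Cx\|\phi'\|\|\phi\|\qquad\text{for all localized }\phi,\phi',$$
by taking $\phi'=O\phi$. If $O=O^*$, the case $\phi'=\phi$ suffices: apply it to $\phi\pm O\phi/(Cx)$ and subtract.

Lemma 5 now gives, for $b$ and $f$ of moderate norm,
$$\begin{gathered}\mathcal M\prec\kappa,\qquad B(\chi b\chi)\prec\kappa^6|b|_h,\qquad B(b)\prec\kappa^6|b|_h+\lambda^{1/4}\kappa\|b\|,\\ \sqrt\lambda\,a^{\#}(f)\prec\kappa^3\|h^{-1/2}f\|+\lambda^{1/2}\kappa\|f\|.\end{gathered} \tag{15}$$
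For the third bound, $b-\chi b\chi$ has a fast leg and a negligible centering constant. For the fourth, split $f=\chi f+(1-\chi)f$ and use $a^*(f)a(f)=d\Gamma(|f\rangle\langle f|)$ and the commutation relations.

### 4.4 Almost conservation

**Lemma 6.** Let $|k|>P/2$ and $|\eta|\le|\omega'|\min(\tau,|\omega|^{-1})$. Then $O_k[\eta]$ is tame, and
$$O_k[\eta]\prec\tau\kappa^5,\qquad[d\Gamma(M_l),O_k[\eta]]\prec\tau\kappa^{12}\quad(|l|\le P/20).$$

*Proof.* Since $|\omega\eta|\le2P^2$, the operator is tame. So is every piece of it whose multiplier is bounded by $|\eta|$.

Call a momentum *slow* if its length is at most $P/10$. Each pair $\{p,p+k\}$ and $\{q,q+k\}$ contains at most one slow momentum. The commutator with $d\Gamma(M_l)$ consists of four terms, each with one leg shifted by $\pm l$. A leg that is not slow remains fast after this shift. We split the sum over $p,q$ into three regions.

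*(i) At most one leg is slow.* Use (10) with three fast legs and $|\eta|\le2\tau P^2$. This piece and its commutator are
$$\prec\lambda^2\tau P^2N^{1/2}\kappa^{3/2}\le C\tau.$$

*(ii) Both incoming legs, or both outgoing legs, are slow.* The other two momenta have length at least $2P/5$. So $|\omega|\ge3P^2/10$ and $|\eta|\le7$. By (10), this piece and its commutator are $\prec\lambda^2N\kappa\le C\tau\kappa^2$.

*(iii) One incoming and one outgoing leg are slow.* After relabelling and possibly replacing $k$ by $-k$, these are $p$ and $q$. Let $w(z)=\min(1,|k|/|k\cdot z|)$. Since $2\tau|k|\ge1$,
$$\min(\tau,|\omega|^{-1})\le\tau w(p-q).$$
The map $x\mapsto\min(x,P^2)$ is $1$-Lipschitz, so $|\omega'|\le|\omega|+2|h_p-h_q|$. Thus
$$|\eta|\le1+2\tau(h_p+h_q)w(p-q)\qquad\text{and}\qquad|\eta|\le2\tau P^2w(p-q). \tag{16}$$

Counting lattice points in slabs of width one gives $\sum_{|p|\le r}w(p-q)\le Cr^2\log(2+r)$ for $r\ge1$, uniformly in $k$ and $q$. For $j=0,1$, put
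$$n_{q,j}=\lambda\sum_{|p|\le P}w(p-q)h_p^{2j}a_p^*a_p.$$
We have $\lambda\gamma_p\le h_p^{-1}e^{-\lambda h_p/2}$. A dyadic sum then bounds the centering constants of $n_{q,0}$ and $n_{q,1}$ by $C|\log\lambda|^2$ and $C\lambda^{-2}|\log\lambda|$, respectively. By (15), the centered parts are $\prec\kappa^6$ and $\prec\kappa^6P^{7/2}\le\lambda^{-2}$. Hence
$$n_{q,0}\prec\kappa^6,\qquad n_{q,1}\prec\lambda^{-2}\kappa^2.$$

Apply these bounds to the localized vectors $a_{q+k}\phi$, and sum over the moderately many slow $q$. Since $\sum_q\|a_{q+k}\phi\|^2\le\langle\mathcal M\rangle$,
$$\lambda\sum_{p,q\text{ slow}}w(p-q)h_p^{2j}\|a_pa_{q+k}\phi\|^2\lessapprox C\|\phi\|^2\cdot\begin{cases}\kappa^7,&j=0,\\ \lambda^{-2}\kappa^3,&j=1.\end{cases} \tag{17}$$

The matrix element of piece (iii) is at most
$$\lambda^2\sum_{p,q}|\eta|\,\|a_qa_{p+k}\phi'\|\,\|a_pa_{q+k}\phi\|.$$
Split $\eta$ into three parts according to the first bound in (16). The part bounded by $1$ is treated as in (ii). By Cauchy–Schwarz and (17), each of the other two is
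$$\prec\lambda\tau(\kappa^7\cdot\lambda^{-2}\kappa^3)^{1/2}=\tau\kappa^5.$$

For the commutator, use the second bound in (16). Estimate (17) with $j=0$ holds, with the same proof, when one leg is shifted by $\pm l$. This gives the bound $\lambda\tau P^2\kappa^7=\tau\kappa^{12}$. ∎

**Lemma 7.** For localized $\phi,\phi'$, we have $|\langle\phi',R\phi\rangle|\lessapprox C\kappa^5\|\phi'\|\|\phi\|$.

*Proof.* The operator $W_0$ is a function of $\mathcal N$, and $[T,\tilde W]=\lambda^{-1}[E,\tilde W]$. Hence $R=R_1+R_2+R_3+R_4$, where
$$R_1=\lambda^{-1}[W_<-\tilde W,E],\qquad R_2=\lambda^{-1}[W,\tilde W],$$
$$R_3=\lambda^{-1}[W_>,E]+[T,\Sigma],\qquad R_4=\lambda^{-1}[W,\Sigma].$$
We estimate single interaction modes uniformly and then sum using (V).

*The term $R_1$.* Write
$$B_kB_{-k}-\tilde B_k\tilde B_{-k}=\lambda d\Gamma(c_k)B_{-k}+\tilde B_k\,\lambda d\Gamma(c_{-k}).$$
Commuting with $E/\lambda$ multiplies the weights of one shift by numbers bounded by $2P|k|$. So each term is $2P|k|$ times a product of two tame factors.

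One factor has two fast legs and is $\prec\lambda\kappa$. The other is $B(b)$, where $b$ is a shift by $\pm k$ with weights bounded by one. By (2), $|b|_h\le C|k|^{-1/2}$. Each term is therefore
$$\prec P|k|\,\lambda\kappa\,\big(\kappa^6|k|^{-1/2}+\lambda^{1/4}\kappa\big)\le2\lambda^{1/4}\kappa^{11}\le2.$$

*The term $R_2$.* Since $[B_l,B_k]=0$,
$$\lambda^{-1}[B_l,\tilde B_k]=-\lambda d\Gamma([M_l,c_k]),$$
and this operator has a fast leg. Each term of $R_2$ is a product, in some order, of such an operator, one $B_{\pm l}$ and one $\tilde B_{\pm k}$.

If $|l|\le P$, all three factors are tame, and the product is $\prec\lambda^{1/4}\kappa^{13}\le1$. If $|l|>P$, then $B_{\pm l}$ also has a fast leg. In that case (10) shows that the product is $\prec\lambda^3N^2\kappa\le C\kappa$.

*The term $R_3$.* By the choice of $\Sigma$,
$$R_3=-\tfrac12\sum_{|k|>P/2}\hat v(k)O_k[\omega'1_{|\omega|\le1/\tau}].$$
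Lemma 6 applies to $\tau R_3$ and gives $R_3\prec\kappa^5$.

*The term $R_4$.* Lemma 6 also applies to $\Sigma$. For $|l|\le P/20$,
$$\lambda^{-1}[B_lB_{-l},\Sigma]=B_l[d\Gamma(M_{-l}),\Sigma]+[d\Gamma(M_l),\Sigma]B_{-l}\prec\tau\kappa^{18}\le1.$$
For $|l|>P/20$, each of $B_{\pm l}$ has a fast leg, so $B_lB_{-l}\prec\lambda^{1/2}\kappa$ by (10). In the matrix element, let one of the self-adjoint operators $B_lB_{-l}$ and $\Sigma$ act on each vector. This gives the bound $C\lambda^{-1}\cdot\lambda^{1/2}\kappa\cdot\tau\kappa^5=C\kappa^5$. ∎

### 4.5 Propagation

The drift $\kappa^5$ is smaller than the localization scale $\kappa^6$. We exploit this with nested cutoffs, as in the propagation estimates of [8].

**Lemma 8.** The vector $\Omega_\lambda$ is localized. If $\phi$ is localized at level $c$, then $e^{-itL}\phi$ is localized at level $c+1$, uniformly for $t$ in compact sets.

*Proof.* We have $e^{is\mathcal D}A\Omega_\lambda=e^{isK}Ae^{-is\lambda H}\Omega_\lambda$, and $\|[T,K]\|$ is moderate. So $e^{is\mathcal D}$ preserves admissibility, with bounds growing polynomially in $s$. By Fourier inversion, $\tilde F$ preserves admissibility. So does $F$: since $\mathcal D\le\|K\|$, we may cut $f$ off at a moderate distance. Finally, $e^{-itL}$ preserves admissibility uniformly in $t$, because $\|W\|$ is moderate.

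Let $\psi,\psi'$ be admissible. The vectors $e^{is\mathcal D'}\tilde F\psi$ are localized, uniformly for $|s|\le\lambda^{-1}$. Larger $s$ contribute negligibly to (13). Thus (13), (14) and Lemma 7 give
$$|\langle\psi',[L,F]\psi\rangle|\lessapprox C\kappa^{-1}\|\tilde F\psi'\|\,\|\tilde F\psi\|. \tag{18}$$

Let $\pi(x)=\sup_{|t|\le t_0}\|1_{\mathcal D'>x}e^{-itL}\phi\|^2$. Integrate the time derivative of $\langle e^{-itL}\phi,Fe^{-itL}\phi\rangle$ and use (18). This gives
$$\pi(y)\lessapprox C_{x,y}\,\kappa^{-1}\pi(x)\qquad(c\le x<y). \tag{19}$$
Iterating (19) $n$ times between $c$ and $c+1$, for arbitrary $n$, shows that $\pi(c+1)$ is negligible.

For the first assertion, apply the last inequality of Lemma 5 to $F\Omega_\lambda$, with $x\ge1$. Since $L\Omega_\lambda=0$,
$$(\kappa^6-\kappa^5)\|F\Omega_\lambda\|^2\lessapprox2\lambda\langle F\Omega_\lambda,[L,F]\Omega_\lambda\rangle.$$
By (18), inequality (19) holds for $\phi=\Omega_\lambda$ with $c=1$. Iterate as before. ∎

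### 4.6 Removing the powers of $\kappa$

Drop the index $\lambda$ on observables. By linearity we may take each $X$ self-adjoint. Thus $X=B(b)$ with $b=b^*$, or $X=\Phi(f):=\sqrt\lambda(a(f)+a^*(f))$.

Let $\chi'=1_{|p|\le\lambda^{-1/8}}$. Define $X^\flat$ by replacing $b$ with $\chi'b\chi'$, or $f$ with $\chi'f$. Set
$$\bar X=\int g(s)X^\flat(\lambda s)\,ds,\qquad g(s)=\pi^{-1/2}e^{-s^2}.$$

**Replacing $X$ by $\bar X$.** We have $\|(1-\chi')h^{-1/2}\|_4\le C\lambda^{1/32}$. So (15) gives $X\prec\kappa^6$ and $X-X^\flat\prec\lambda^{1/32}\kappa^6$.

With $\partial_k=[d\Gamma(M_k),\,\cdot\,]$,
$$[H,X^\flat]=[T,X^\flat]+\sum_k\hat v(k)\Big((\partial_kX^\flat)B_{-k}+\tfrac\lambda2\partial_k\partial_{-k}X^\flat\Big).$$
Here $\|[T,X^\flat]\|\le C\lambda^{-3/4}$, while $\partial_kX^\flat$ and $\partial_k\partial_{-k}X^\flat$ have norm $O(\lambda^{-1/2})$. Since $B_{-k}\prec\kappa^6$, we get $[H,X^\flat]\prec\lambda^{-3/4}$.

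Left multiplication by $A(t)$ is $e^{itL}Ae^{-itL}$, and the range $|\lambda s|>1$ contributes negligibly to $\bar X$. So Lemma 8 shows that $\bar X$ preserves localization and that $X^\flat-\bar X\prec\lambda^{1/4}$. Telescoping yields
$$\big\|\big(X_0X_1(t_1)\cdots X_J(t_J)-\bar X_0\bar X_1(t_1)\cdots\bar X_J(t_J)\big)\Omega_\lambda\big\|\lessapprox C\lambda^{1/32}\kappa^{6(J+1)}\to0. \tag{20}$$
The leftmost factor need not be tame, so this is uniform in $X_0$.

**Bounding the averaged product.** By (9) and $\pm\Phi(f)\le1+\lambda a^*(f)a(f)$, there is $c>0$ with
$$\operatorname{Tr}e^{-\lambda H\pm cX^\flat}\le CZ.$$
We claim that
$$\|\Gamma^{1/2p}X^\flat\Gamma^{1/2p}\|_p\le Cp\qquad(2\le p<\infty). \tag{21}$$
By the min–max principle and lower semicontinuity, it suffices to prove this after compression to finitely many eigenvectors of $H$.

Let $p'$ be the dual exponent, and let $Y\ge0$ with $\|Y\|_{p'}=1$. Write $\Gamma^{1/2p}Y\Gamma^{1/2p}=z\varrho$, where $\varrho$ is a state and $0<z\le1$. Relative entropy is bounded by the sandwiched Rényi divergence of order $p'>1$ [11]. That is,
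$$\operatorname{Tr}\varrho(\log\varrho-\log\Gamma)\le p\log\|\Gamma^{-1/2p}\varrho\,\Gamma^{-1/2p}\|_{p'}=p\log(1/z).$$
The Gibbs variational principle then gives
$$cz|\operatorname{Tr}X^\flat\varrho|\le z\big(p\log(1/z)+\log C\big)\le Cp.$$
Duality proves (21).

Shifting the contour in an eigenbasis of $H$ gives, for real $y$,
$$\Gamma^{1/2p-y}\bar X\,\Gamma^{1/2p+y}=\int g(s+iy)\,\Gamma^{1/2p}X^\flat(\lambda s)\Gamma^{1/2p}\,ds.$$
By (21), this operator has $\mathfrak S^p$ norm at most $Cpe^{y^2}$.

Take $p=2(J+1)$, and let $\bar Y_j$ be the $j$-th factor of the averaged product in (20). Hölder's inequality gives
$$\|\bar Y_0\cdots\bar Y_J\Gamma^{1/2}\|_2\le\prod_{j=0}^J\|\Gamma^{-j/p}\bar Y_j\Gamma^{(j+1)/p}\|_p\le(Cp)^{J+1}.$$
Together with (20), this proves Theorem 3. ∎

## 5. Proof of Theorem 2

We return to the full Fock space and the identification of §3. Let $L=H-H^{\mathrm r}$. Define a unitary group on $L^2(\mu_0)$ by
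$$U(t)(F\Omega)=(F\circ S_t)\Omega,\qquad F\in L^2(\nu).$$
It is strongly continuous because the coordinates of $S_tu$ are continuous in $t$.

**Step 1: multiplication.** Suppose that $\psi_\lambda\rightharpoonup\psi$ and that $\|X_\lambda\psi_\lambda\|$ is bounded. Then
$$X_\lambda\psi_\lambda\rightharpoonup X\psi. \tag{22}$$
Indeed, (8) gives $\langle Y,X_\lambda\psi_\lambda\rangle\to\int\bar YX\psi\,d\mu_0$ for $Y\in\mathcal P$. Since $\mathcal P$ is dense in $L^4(\mu_0)$, this identifies every weak limit point.

Let $Y_\lambda$ be a noncommutative polynomial in regular observables, with classical counterpart $Y$. Lemma 4, Theorem 3 and (22) give $Y_\lambda\Omega_\lambda\rightharpoonup Y\Omega$. Applying this also to $Y_\lambda^*Y_\lambda$ shows that the norms converge. Hence
$$Y_\lambda\Omega_\lambda\to Y\Omega\quad\text{strongly.} \tag{23}$$

**Step 2: dynamics.** We show that $e^{itL}\to U(t)$ strongly.

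Let $f$ be a trigonometric polynomial. Put $A_\lambda=e^{i\Phi(f)}$ and $A=e^{2i\operatorname{Re}\langle f,u\rangle}$. By §3, $\Phi(f)^{\mathrm r}\to2\operatorname{Re}\langle f,u\rangle$ in the strong resolvent sense. Hence $\Omega_\lambda A_\lambda\to A\Omega$. Consider the unit vectors
$$\psi_\lambda(t)=e^{-itL}(\Omega_\lambda A_\lambda)=\Omega_\lambda A_\lambda(-t).$$

Let $Y_\lambda$ be a polynomial in the $\sqrt\lambda\,a_p^{\#}$. Then
$$\frac d{dt}\langle\Omega_\lambda,Y_\lambda\psi_\lambda(t)\rangle=\langle\Omega_\lambda,i[H,Y_\lambda]\psi_\lambda(t)\rangle. \tag{24}$$
The differentiation is justified because $[H,Y_\lambda]$ is bounded on each particle sector by a polynomial in the particle number.

The commutator is determined by the Leibniz rule and
$$[a_p,H]=h_pa_p+\tfrac12\sum_k\hat v(k)(B_ka_{p+k}+a_{p+k}B_k).$$
This is the quantum counterpart of (1). Each interaction term of $[H,Y_\lambda]$ is therefore a constant multiple of $\hat v(k)Y'_\lambda X_\lambda X'_\lambda Y''_\lambda$. Here $Y'$ and $Y''$ do not depend on $k$, and $X,X'$ are observables of size one.

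Right multiplication by a unitary is an isometry. So Theorem 3 gives
$$|\langle\Omega_\lambda,Y'_\lambda X_\lambda X'_\lambda Y''_\lambda\psi_\lambda(t)\rangle|\le\|X_\lambda^*Y_\lambda'^*\Omega_\lambda\|\,\|X'_\lambda Y''_\lambda\Omega_\lambda\|\le C, \tag{25}$$
uniformly in $k$, $t$ and small $\lambda$.

The functions differentiated in (24) are thus equi-Lipschitz, and $\mathcal P\Omega$ is dense in $L^2(\mu_0)$. By (23) and Arzelà–Ascoli, every sequence $\lambda\to0$ has a subsequence along which
$$\psi_\lambda(t)\rightharpoonup g_t\Omega\qquad\text{for all }t.$$
Here $g_t\in L^2(\nu)$ is weakly continuous and $g_0=A$.

By (23), (25) and dominated convergence in $k$ and $t$, equation (24) passes to the limit and gives (6). Moreover,
$$|\langle\Omega_\lambda,Y_\lambda^*Y_\lambda\psi_\lambda(t)\rangle|\le\|Y_\lambda\Omega_\lambda\|^2.$$
In the limit, $|\int|Y|^2g_t\,d\nu|\le\int|Y|^2d\nu$ for all $Y\in\mathcal P$. Density of $\mathcal P$ in $L^4(\nu)$ gives $|g_t|\le1$.

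By (7), $g_t=A\circ S_{-t}$. This limit does not depend on the subsequence, and $g_t\Omega$ has norm one. Hence $\psi_\lambda(t)\to U(-t)(A\Omega)$ strongly.

The vectors $A\Omega$ span a dense subspace, so $e^{itL}\to U(t)$ strongly for every $t$. By the Trotter–Kato theorem, the convergence is locally uniform in $t$.

**Step 3: conclusion.** Let $t_j^\lambda\to t_j$. Set $\xi_{J+1}=\Omega_\lambda$ and
$$\xi_j=e^{it_j^\lambda L}X_{j,\lambda}e^{-it_j^\lambda L}\xi_{j+1}.$$
These vectors are bounded by Theorem 3 and the invariance of $\Gamma$. Strongly convergent unitary groups preserve weak convergence. So Step 2, (22) and descending induction give
$$\xi_1\rightharpoonup\prod_{j=1}^J(X_j\circ S_{t_j})\,\Omega.$$
The quantum correlation equals $\langle\Omega_\lambda,\xi_1\rangle$, and $\Omega_\lambda\to\Omega$ strongly. This proves the stated limit. Since the times were arbitrary convergent sequences, the convergence is locally uniform. ∎

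## References

1. L. Ambrosio, D. Trevisan, *Well-posedness of Lagrangian flows and continuity equations in metric measure spaces*, Anal. PDE 7 (2014).
2. H. Araki, E. J. Woods, *Representations of the canonical commutation relations describing a nonrelativistic infinite free Bose gas*, J. Math. Phys. 4 (1963).
3. J. Bourgain, *Invariant measures for the Gross–Pitaevskii equation*, J. Math. Pures Appl. 76 (1997).
4. Y. Deng, A. R. Nahmod, H. Yue, *Invariant Gibbs measure and global strong solutions for the Hartree NLS equation in dimension three*, J. Math. Phys. 62 (2021).
5. J. Dereziński, V. Jakšić, C.-A. Pillet, *Perturbation theory of $W^*$-dynamics, Liouvilleans and KMS-states*, Rev. Math. Phys. 15 (2003).
6. J. Fröhlich, A. Knowles, B. Schlein, V. Sohinger, *A microscopic derivation of time-dependent correlation functions of the 1D cubic nonlinear Schrödinger equation*, Adv. Math. 353 (2019).
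7. J. Fröhlich, A. Knowles, B. Schlein, V. Sohinger, *The mean-field limit of quantum Bose gases at positive temperature*, J. Amer. Math. Soc. 35 (2022).
8. W. Hunziker, I. M. Sigal, A. Soffer, *Minimal escape velocities*, Comm. Partial Differential Equations 24 (1999).
9. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
10. M. Lewin, P. T. Nam, N. Rougerie, *Classical field theory limit of many-body quantum Gibbs states in 2D and 3D*, Invent. Math. 224 (2021).
11. M. Müller-Lennert, F. Dupuis, O. Szehr, S. Fehr, M. Tomamichel, *On quantum Rényi entropies: a new generalization and some properties*, J. Math. Phys. 54 (2013).
12. P. T. Nam, R. Zhu, X. Zhu, *Dynamical classical-field limit of bosonic Gibbs states: Renormalized Hartree NLS correlations in 2D and 3D*, arXiv:2608.26477.
13. P. T. Nam, R. Zhu, X. Zhu, *Derivation of Gibbs measure from Gibbs state with the fractional Bessel interaction in two dimensions*, arXiv:2604.21583.
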